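# Maximum-price equilibria in budget-additive Fisher markets: a short proof without balanced flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bei, Garg, Hoefer and Mehlhorn gave a combinatorial polynomial-time algorithm for the modest MBB equilibrium with highest prices in a Fisher market with budget-additive utilities. We give a short proof of their theorem, with a better running time. Our algorithm repeats one step: split the buyers at the widest gap in their excesses, and let the poorer group outbid the richer one. The main loop computes no flows. One maximum flow at the end gives the exact equilibrium.

## 1. The theorem

There are $n$ buyers and $m$ divisible goods of unit supply. An *allocation* is a matrix $x\ge0$ with $\sum_i x_{ij}\le1$ for every $j$. Buyer $i$ *holds* good $j$ if $x_{ij}>0$. She has budget $M_i$ and utility $\min\{c_i,v_i(x)\}$, where
$$v_i(x)=\sum_j u_{ij}x_{ij}.$$
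As in [1], the data $M_i,c_i\ge1$ and $u_{ij}\ge0$ are integers bounded by $U$, and we take $U\ge2$. We make the standard assumption that every buyer values some good.

An allocation $x$ and prices $p\ge0$ form a *modest MBB equilibrium*, from now on simply an *equilibrium*, if:

- every buyer gets a best affordable bundle;
- $v_i(x)\le c_i$ for every $i$ (modesty);
- every buyer $i$ holds only goods of maximum bang-per-buck (MBB) $u_{ij}/p_j$, where $0/0=0$;
- every good of positive price is fully allocated.

The revenue is then $\sum_jp_j$. A good that nobody values has price zero in every equilibrium, so we delete such goods.

**Theorem.** *Let $L=n\log U+\log m$. A combinatorial algorithm computes an exact equilibrium whose prices are coordinatewise at least those of every other equilibrium. This equilibrium has maximum revenue, and its allocation is Pareto-optimal. The algorithm uses*
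$$O\big(mn^4L\log(m+n)\big)$$
*arithmetic operations on integers of $O(L)$ bits.*

The operations are addition, subtraction, multiplication, comparison and division with remainder.

### Previous results

Bei, Garg, Hoefer and Mehlhorn [1] (journal version [2]) proved this theorem with the bound
$$O\big(mn^6(\log(m+n)+(m+n)\log U)\big).$$
Theirs is the only proof I know of the full statement. It uses descending prices and the balanced flows of Devanur, Papadimitriou, Saberi and Vazirani [3].

An arbitrary equilibrium can be found by applying the ellipsoid method to a convex program [4]. That program is also an instance of concave generalized flow, for which Végh [5] gave a combinatorial scaling algorithm. Neither result selects the highest prices. For markets without caps, Orlin [6] gave a strongly polynomial algorithm.

### What is new

The proof in [1] has phases made of iterations. An iteration needs up to $n$ maximum flows to find a tight set, and possibly $n$ more to rebalance the flow. Prices that reach zero are treated separately, and number sizes are controlled through "1-linked" and "2-linked" prices.

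Here there is a single loop, and its progress follows from one elementary inequality. The key is to keep every good fully allocated and to give every buyer *strictly more* than she demands. Goods can then pass directly from one buyer to another, and no price reaches zero in the loop. The same strictness yields maximality of the final prices. We use no balanced flows, tight-set searches, convex duality, lattice theorem or existence theorem. The only outside results are max-flow/min-cut and Dinic's algorithm.

Since $L\log(m+n)=O(n(m+n)\log U)$, our bound implies that of [1] for all $m$ and $n$. It saves a factor of order at least $n^2/\log(m+n)$. A saving of about $n^2$ was conjectured in [1], by a different method.

Several ingredients are borrowed. Descending prices come from [1], and the Euclidean potential from [3]. Splitting at a gap in the sorted surpluses is used by Duan and Mehlhorn [7] and by Bei, Garg and Hoefer [8]; for linear utilities, both combine it with balanced flows. Our transfer step is a two-group version of the adjusted winner procedure of Brams and Taylor [9]. Recovering exact prices from the graph of an approximate solution follows [6, 7].

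## 2. Rates and states

Let $\beta_i=\min\{p_j/u_{ij}:u_{ij}>0\}$ be the price that buyer $i$ pays per unit of utility. We call it her *rate*. The most utility she can afford is
$$d_i(\beta_i)=\min\{c_i,\;M_i/\beta_i\},\qquad d_i(0)=c_i.$$
The function $d_i$ is positive and nonincreasing. Restating the definition, an allocation $x$ and prices $p$ form an equilibrium if and only if some $\beta\ge0$ satisfies:

- **(E1)** $p_j\ge u_{ij}\beta_i$ for all $i,j$. If $i$ holds $j$, then equality holds and $u_{ij}>0$.
- **(E2)** $v_i(x)=d_i(\beta_i)$ for all $i$.
- **(E3)** Every good of positive price is fully allocated.

The algorithm relaxes only (E2). Given rates $\beta>0$, call $u_{ij}\beta_i$ the *bid* of $i$ for $j$, and let $p_j>0$ be the highest bid for $j$.

**Definition.** A *state* is a pair $(\beta,x)$ with $\beta>0$ such that every good is fully allocated among its highest bidders, and every buyer has positive *excess*
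$$e_i=\beta_i\big(v_i(x)-d_i(\beta_i)\big)=\sum_jp_jx_{ij}-\min\{M_i,c_i\beta_i\}>0. \tag{1}$$

Write $E=\sum_ie_i$, and let $\|e\|$ be the Euclidean norm.

**The initial state.** Put $\beta_i=2nU/\max_ju_{ij}$. No bid exceeds $2nU$, and every buyer bids exactly $2nU$ for a favourite good. Give her a $1/n$ share of that good, and give the rest of each good to one of its highest bidders. Every bundle costs at least $2U>M_i$, so this is a state. It has $\|e\|\le E\le 2mnU$.

Section 3 shrinks $\|e\|$ geometrically. Section 4 turns a state of small excess into the required equilibrium. Section 5 keeps the numbers short and counts the operations.

## 3. The sweep

The points $e_1,\dots,e_n$ cut $[0,\max_ie_i]$ into at most $n$ intervals. Let $[\ell,\ell+g]$ be a longest one. Then $g\ge\max_i e_i/n$, so
$$g^2\ge\|e\|^2/n^3\qquad\text{and}\qquad g\ge E/n^2. \tag{2}$$
Call buyer $i$ *rich* if $e_i\ge\ell+g$, and *poor* if $e_i\le\ell$. There is at least one rich buyer. With these labels fixed, the *sweep* is the following continuous process.

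> **Transfer.** If a rich buyer holds a good for which some poor buyer is a highest bidder, move her share of that good to the poor buyer.
>
> **Lower.** Otherwise, decrease all rich rates by a common factor until a transfer becomes possible.

The *loss* $\lambda$ is the total decrease of the rich buyers' excesses so far. We may stop in the middle of either move.

**Lemma 1.** *The loss reaches $g/2$. Stopping at any loss $\lambda\in[g/4,g/2]$ gives a state whose excess vector $e'$ satisfies*
$$\|e'\|\le\Big(1-\frac1{6n^3}\Big)\|e\|.$$

*Proof.* Both moves keep every good fully allocated among its highest bidders. Transferring an amount $\delta$ of good $j$ moves excess $p_j\delta$ from a rich buyer to a poor one. Lowering by a factor $\theta<1$ leaves the poor excesses unchanged. By (1) and the monotonicity of $d_i$, it replaces each rich excess by at most $\theta$ times its value.

So rich excesses only fall while they are positive. Poor excesses only rise, by at most $\lambda$ in total. Hence, as long as $\lambda\le g/2$,
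$$e'_i\ge\ell+g-\lambda>0\quad(i\text{ rich}),\qquad 0<e_i\le e'_i\le\ell+\lambda\quad(i\text{ poor}).$$
In particular, we still have a state. Rich buyers never receive goods, so there are at most $mn$ transfers. The loss is continuous, and it reaches $g/2$ at the latest when the rich rates have been halved.

Writing $e_i^2-e_i'^2=(e_i-e_i')(e_i+e_i')$ and summing over the two groups gives
$$\|e\|^2-\|e'\|^2\;\ge\;\lambda(2\ell+2g-\lambda)-\lambda(2\ell+\lambda)\;=\;2\lambda(g-\lambda)\;\ge\;g^2/3.$$
Now use (2) and $\sqrt{1-s}\le1-s/2$. ∎

## 4. From small excess to the highest equilibrium

Put $D=mU^n$ and $\varepsilon=D^{-3}$. Throughout this section, $(\beta,x)$ is a state with prices $p$ and with $E<\varepsilon$.

Let $H$ be the bipartite graph joining each buyer to the goods she holds. It has no isolated vertex. Write $N(I)$ for the set of goods adjacent to a set $I$ of buyers. Let $C=\{i:c_i\beta_i\le M_i\}$, and put $a_i=c_i\beta_i$ for $i\in C$ and $a_i=M_i$ otherwise.

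**One parameter per component.** In each component $K$ of $H$ we can write
$$\beta_i=w_it_K,\qquad p_j=z_jt_K,$$
with $t_K>0$ and positive integers $w_i\le U^{n-1}$ and $z_j\le U^n$. To see this, start with one buyer of weight $1$. If a new buyer $k$ shares a good $j$ with an already weighted buyer $i$, then $\beta_k/\beta_i=u_{ij}/u_{kj}$. Give $k$ the weight $u_{ij}w_i$, and then multiply all earlier weights by $u_{kj}$. At the end, put $z_j=u_{ij}w_i$ for any holder $i$ of $j$.

By (1), the total excess in $K$ is
$$\sum_{j\in K}p_j-\sum_{i\in K}a_i=A_Kt_K-B_K,$$
where
$$A_K=\sum_{j\in K}z_j-\sum_{i\in K\cap C}c_iw_i,\qquad B_K=\sum_{i\in K\setminus C}M_i .$$
This excess lies in $(0,\varepsilon)$ and $B_K\ge0$, so the integer $A_K$ satisfies $1\le A_K\le D$. We make the excess vanish by replacing $t_K$ with
$$t_K^*=B_K/A_K,\qquad\text{so that}\qquad t_K-\varepsilon<t_K^*<t_K. \tag{3}$$
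Let $\beta^*,p^*,a^*$ be the resulting values, with $H$ and $C$ unchanged. On the edges of $H$ we still have $p_j^*=u_{ij}\beta_i^*$ and $u_{ij}>0$.

**Lemma 2.** *One maximum flow gives an allocation $x^*$, supported on $H$, such that $(x^*,p^*)$ is an equilibrium with rates $\beta^*$.*

*Proof.* The state satisfies:

- **(a)** $p_j\ge u_{ij}\beta_i$ for all $i,j$;
- **(b)** $c_i\beta_i\le M_i$ for $i\in C$, and $c_i\beta_i\ge M_i$ for $i\notin C$;
- **(c)** $\sum_{j\in N(I)}p_j\ge\sum_{i\in I}a_i$ for every set $I$ of buyers in one component, by (1).

Each of these has the form $\mu t_K-\nu t_{K'}+\kappa\ge0$, where $\mu,\nu,\kappa$ are integers, $0\le\mu\le D$ and $\nu\ge0$. Substitute $t^*$ for $t$. By (3), the left side is now greater than $-D\varepsilon=-D^{-2}$. It is also an integer multiple of $1/(A_KA_{K'})$, and $A_KA_{K'}\le D^2$. So it is nonnegative.

Thus (a), (b) and (c) hold for the starred values. By (b), $a_i^*=\min\{M_i,c_i\beta_i^*\}$. We define $x^*$ on each component $K$.

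Suppose $t_K^*>0$. By (c) and max-flow/min-cut, there is a flow $f\ge0$ on the edges of $K$ in which buyer $i$ sends exactly $a_i^*$ and good $j$ receives at most $p_j^*$. The totals agree by the choice of $t_K^*$, so $j$ receives exactly $p_j^*$. Put $x_{ij}^*=f_{ij}/p_j^*$. Every good in $K$ is fully allocated, and $v_i(x^*)=a_i^*/\beta_i^*=d_i(\beta_i^*)$.

Suppose $t_K^*=0$. Then $B_K=0$, so every buyer $i$ of $K$ lies in $C$, and $v_i(x)>c_i$ by (1). Scale her bundle down until its value is $c_i=d_i(0)$.

This proves (E2) and (E3), and (a) gives (E1). The components are disjoint, so one flow computation serves them all. ∎

**Lemma 3.** *Every equilibrium $(y,q)$ has $q\le p^*$. The allocation $x^*$ is Pareto-optimal among all allocations.*

*Proof.* Let $\gamma$ be the rates of $(y,q)$, and suppose that $T=\{i:\gamma_i>\beta_i^*\}$ is nonempty. By (b), (1) and (E2):

- if $i\in T\cap C$, then $v_i(x)>c_i=v_i(x^*)\ge v_i(y)$;
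- if $i\in T\setminus C$, then $v_i(x^*)=M_i/\beta_i^*>M_i/\gamma_i\ge v_i(y)$.

So for small $s>0$, the allocation $\bar x=(1-s)x^*+sx$ satisfies $v_i(\bar x)>v_i(y)$ for every $i\in T$. It is supported on $H$.

If good $j$ is adjacent to $i\in T$, then $q_j\ge u_{ij}\gamma_i>u_{ij}\beta_i^*=p_j^*$. Hence $y$ allocates $j$ fully. Each holder $k$ of $j$ in $y$ lies in $T$, because $u_{kj}\gamma_k=q_j>p_j^*\ge u_{kj}\beta_k^*$. Therefore
$$\sum_{i\in T}\gamma_iv_i(\bar x)\;\le\;\sum_{j\in N(T)}q_j\;\le\;\sum_{i\in T}\gamma_iv_i(y).$$
This is a contradiction, since $\gamma_i>0$ on $T$. So $\gamma\le\beta^*$. Any good with $q_j>0$ has a holder $k$ in $y$, and then $q_j=u_{kj}\gamma_k\le u_{kj}\beta_k^*\le p_j^*$.

Now suppose that an allocation $x'$ Pareto-dominates $x^*$. Then $v_i(x')\ge v_i(x^*)$ for all $i$. A buyer who strictly gains is below her cap in $x^*$, so she has $\beta_i^*>0$. This gives the contradiction
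$$\sum_jp_j^*\ge\sum_i\beta_i^*v_i(x')>\sum_i\beta_i^*v_i(x^*)=\sum_jp_j^*.\qquad∎$$

## 5. Short numbers and running time

Lemmas 1–3 already give an exact algorithm with $O(n^3L)$ sweeps. To bound the bit length as well, we round after each sweep, using the grid size
$$\eta=\frac{\varepsilon}{12mn^4U}.$$

> **Algorithm.** Start from the initial state. While $E\ge\varepsilon$, perform the following round.
>
> 1. Sweep until the loss is $g/2$. If this happens during a transfer, round the amount moved in that transfer down to a multiple of $\eta$.
> 2. Round the rates up, as follows. Start with all buyers unfrozen, and increase the unfrozen rates by a common factor until all buyers are frozen. Freeze a buyer as soon as her rate is a multiple of $\eta$, or she is a highest bidder for a good held by a frozen buyer.
>
> Output $(x^*,p^*)$ from Section 4.

**Lemma 4.** *Each round produces a state and multiplies $\|e\|$ by at most $1-1/(12n^3)$.*

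*Proof.* Let $e$ and $E\ge\varepsilon$ refer to the start of the round. Summing (1) shows that every price is at most $E+nU\le2nUE/\varepsilon$, and the sweep raises no price. So the rounding in Step 1 reduces the loss by at most
$$2nUE\eta/\varepsilon\le E/(4n^2)\le g/4.$$
Hence Lemma 1 applies to Step 1.

In Step 2, holders remain highest bidders. While a good has no frozen holder, its holders' bids grow by the full common factor. Once it has a frozen holder, every bidder freezes on reaching its price.

Each rate rises by less than $\eta$. By (1), the excess of buyer $i$ does not fall, and it rises by at most $\eta v_i(x)$. The total rise is at most
$$\eta mU=\varepsilon/(12n^4)\le\|e\|/(12n^3).$$
Add this to the bound of Lemma 1. ∎

**Proof of the theorem.** Initially $\|e\|\le2mnU$, and the loop continues only while $\|e\|\ge\varepsilon/n$. By Lemma 4, it ends after $O(n^3L)$ rounds. By Lemmas 2 and 3, the output has the stated properties. It remains to bound the costs.

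*Step 1.* Let $\beta,p$ be the values at the start of the round, and let $\theta$ be the factor applied so far to the rich rates. Rich shares of good $j$ are transferred at $\theta=\max_{k\text{ poor}}u_{kj}\beta_k/p_j$, where an empty maximum is $0$. With $x$ the current allocation, the total rich excess is
$$\theta\sum_{i\text{ rich}}\sum_jp_jx_{ij}-\sum_{i\text{ rich}}\min\{M_i,\theta c_i\beta_i\}.$$
This is affine in $\theta$ between consecutive breakpoints. The breakpoints are the at most $m$ transfer values and the at most $n$ values $M_i/(c_i\beta_i)$. Sort them, scan them while updating the two coefficients, and solve one linear equation for the stopping point. This takes $O(mn\log(m+n))$ operations.

*Step 2.* For each unfrozen buyer $k$, keep a ceiling on her rate. It is the minimum of $\eta\lceil\beta_k/\eta\rceil$ and the values $p_j/u_{kj}$ over the goods she values that have a frozen holder. The next buyer to freeze is the one with the smallest ratio of her ceiling to her rate before Step 2. Her new rate is that ceiling. Each good updates the ceilings once, so with a heap this takes $O(mn\log(m+n))$ operations.

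*The final step.* The weights take $O(mn+n^2)$ operations. The flow network has $O(mn)$ arcs, and its simple paths have $O(n)$ arcs. Dinic's algorithm [10] therefore needs $O(n)$ phases of $O(mn^2)$ operations each.

*Bit length.* Between rounds, all shares $x_{ij}$ are multiples of $\eta$. All rates are multiples of $\eta/W$, where $W$ is a product of at most $n$ nonzero utilities. This is clear initially. After Step 2, each rate $\beta_k$ is either a multiple of $\eta$, or equals $u_{ij}\beta_i/u_{kj}$ for a buyer $i$ frozen earlier. So we may take $W$ to be the product of these denominators $u_{kj}$.

Rates and prices are at most $E+nU\le3mn^2U$. Thus rates, prices and excesses have $O(L)$-bit numerators over a common $O(L)$-bit denominator, and so do the sums used in Step 1. Every other number in a round arises from such numbers by a constant number of operations. In the final flow, the capacities in component $K$ are $O(L)$-bit integers after multiplication by $A_K$.

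Altogether, the algorithm uses $O(mn^4L\log(m+n))$ operations on $O(L)$-bit integers. ∎
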